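\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{The Hamilton cycle space of graphs satisfying\\ a Chv\'atal--Erd\H{o}s condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $G$, let $\mathcal{C}(G)$ be its cycle space over $\mathbb{F}_2$, and let $\mathcal{C}_n(G)$ be the subspace generated by its Hamilton cycles. By a theorem of Chv\'atal and Erd\H{o}s, $G$ is Hamiltonian if $n \geq 3$ and its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. Hefetz and Krivelevich conjectured that there is a constant $c$ such that $\kappa(G) \geq c\,\alpha(G)$ forces $\mathcal{C}_n(G) = \mathcal{C}(G)$ for odd $n$. We prove this conjecture, and show that no multiplicative loss is needed: $\kappa(G) \geq \alpha(G) + 10$ suffices for every odd $n$. This is optimal up to the additive constant. We obtain a similar strengthening of the McDiarmid--Yolov theorem on bipartite holes. In both settings, and for $n$ of either parity, we also determine the integer lattice generated by the Hamilton cycles.
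\end{abstract}

\section{Introduction}

Let $G = (V,E)$ be a simple graph of order $n$, and identify each subset of $E$ with its incidence vector in $\mathbb{F}_2^E$. The cycles of $G$ generate its \emph{cycle space} $\mathcal{C}(G)$, and the Hamilton cycles generate a subspace $\mathcal{C}_n(G) \subseteq \mathcal{C}(G)$. We study when these two spaces coincide. If $n$ is even, then every member of $\mathcal{C}_n(G)$ has even size, so for non-bipartite graphs equality requires $n$ to be odd. Subject to this, one expects the classical sufficient conditions for Hamiltonicity to yield equality after only a small strengthening.

This expectation has been confirmed in several settings. Alspach, Locke, and Witte~\cite{ALW} treated Cayley graphs of abelian groups. For Dirac's condition, results of Heinig~\cite{Heinig1} and of Christoph, Nenadov, and Petrova~\cite{CNP} were followed by an exact bound for large $n$, due to Hou and Yin~\cite{HY}. For random graphs, Hefetz and Krivelevich~\cite{HKrandom} found the threshold, improving on~\cite{CNP, Heinig2}, and Zhang, Sun, and Cheng~\cite{ZSC} found the hitting time. The recent progress rests on the \emph{parity switchers} introduced in~\cite{CNP}.

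Less is known about the condition of Chv\'atal and Erd\H{o}s~\cite{CE}, who proved that a graph on at least three vertices is Hamiltonian if its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. Jackson and Ordaz~\cite{JO} conjectured that $\kappa(G) > \alpha(G)$ even forces pancyclicity. This was proved asymptotically by Dragani\'c, Munh\'a Correia, and Sudakov~\cite{DMS}, and for all large graphs by Letzter~\cite{Letzter}. Hefetz and Krivelevich~\cite{HKconj} asked whether this condition, or a slightly stronger one, gives $\mathcal{C}_n(G) = \mathcal{C}(G)$, and proposed the following.

\begin{conjecture} [Conjecture 1.3 in~\cite{HKconj}] \label{conj::HK}
For some absolute constant $c$, every graph $G$ of odd order $n$ with $\kappa(G) \geq c\,\alpha(G)$ satisfies $\mathcal{C}_n(G) = \mathcal{C}(G)$.
\end{conjecture}

For large odd $n$, they reached this conclusion under each of the assumptions
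$$
\kappa(G) \geq c \max\{\alpha(G), \log n\}, \qquad \kappa(G) \geq c\,\alpha(G)^2, \qquad \kappa(G) \geq \max\left\{180\,\alpha(G), \frac{2000\, n^2}{\delta(G)^2}\right\}.
$$
They also reached it for graphs of odd order with $16\alpha(G) + 12$ disjoint connected dominating sets. Our main result requires only an additive constant beyond the Chv\'atal--Erd\H{o}s bound.

\begin{main} \label{th::CE}
Every graph $G$ of odd order $n$ with $\kappa(G) \geq \alpha(G) + 10$ satisfies $\mathcal{C}_n(G) = \mathcal{C}(G)$.
\end{main}

Thus Conjecture~\ref{conj::HK} holds with $c = 11$, and with any fixed $c > 1$ once $\alpha(G)$ is large. Since a non-complete graph with $t$ disjoint connected dominating sets is $t$-connected, Theorem~\ref{th::CE} contains all four of the results above.

Theorem~\ref{th::CE} is tight up to the constant $10$. Indeed, $\kappa(G) = \alpha(G) = k$ is insufficient for every $k \geq 2$, as shown in~\cite{HKconj}. An example from~\cite{HY} shows that $\kappa(G) \geq \alpha(G) + 1$ is insufficient too. Join two large cliques, one of odd order and one of even order, by a matching of three edges, so that $\kappa = 3$ and $\alpha = 2$. Every Hamilton cycle has an even number of edges inside the odd clique, and so no triangle of that clique lies in $\mathcal{C}_n(G)$. The best additive constant is therefore between $2$ and $10$; we do not determine it.

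Our method also applies to a second criterion considered in~\cite{HKconj}. The \emph{bipartite independence number} $\tilde{\alpha}(G)$ is the least $k$ such that, for some positive integers $s$ and $t$ with $s + t = k+1$, any two disjoint vertex sets of sizes $s$ and $t$ are joined by an edge. McDiarmid and Yolov~\cite{MY} extended Dirac's theorem by proving that $\delta(G) \geq \tilde{\alpha}(G)$ implies Hamiltonicity when $n \geq 3$. It is shown in~\cite{HKconj} that $\delta(G) \geq \max\{2\tilde{\alpha}(G) + 9, \tilde{\alpha}(G) + 18\}$ implies $\mathcal{C}_n(G) = \mathcal{C}(G)$ for odd $n$. We remove the factor $2$.

\begin{main} \label{th::MY}
Every graph $G$ of odd order $n$ with $\delta(G) \geq \tilde{\alpha}(G) + 7$ satisfies $\mathcal{C}_n(G) = \mathcal{C}(G)$.
\end{main}

Again only the additive constant can be improved, since the non-Hamiltonian graph $K_{k,k+1}$ has $\delta = \tilde{\alpha} - 1$.

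Both theorems come from a statement over the integers. For $z \in \mathbb{Z}^E$ and $v \in V$, let $\deg_z(v) = \sum_{e \ni v} z(e)$. If $z$ is an integer combination of Hamilton cycles, then all these degrees equal the same even number. In our graphs this is the only constraint.

\begin{main} \label{th::lattice}
Let $G = (V,E)$ satisfy $\kappa(G) \geq \alpha(G) + 10$ or $\delta(G) \geq \tilde{\alpha}(G) + 7$. Then $z \in \mathbb{Z}^E$ is an integer combination of incidence vectors of Hamilton cycles if and only if there is an integer $m$ such that $\deg_z(v) = 2m$ for every $v \in V$. Moreover, if $n = |V|$ is even, then $\mathcal{C}_n(G)$ consists of all members of $\mathcal{C}(G)$ of even size.
\end{main}

In particular, the convex hull of the Hamilton cycles of such a graph has dimension $|E| - |V|$. For complete graphs this is the classical formula for the dimension of the travelling salesman polytope (see~\cite{GP}).

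\bigskip

Section~\ref{sec::prelim} fixes notation and develops a version of the parity switcher method in which a switcher needs at most one connecting path. We apply it to highly connected graphs in Section~\ref{sec::CE}, and to graphs without large bipartite holes in Section~\ref{sec::MY}.

\section{Preliminaries and tools} \label{sec::prelim}

We write $\delta(G)$ for the minimum degree of $G$, and use the convention $\kappa(K_n) = n-1$. For $S \subseteq V(G)$, let $G - S = G[V(G) \setminus S]$, let $\alpha(S) = \alpha(G[S])$, with $\alpha(\varnothing) = 0$, and let $N_G(S)$ be the set of vertices outside $S$ that have a neighbour in $S$. The members of $N_G(S)$ are the \emph{neighbours} of $S$. A set $S$ is \emph{connected} if it is non-empty and $G[S]$ is connected. Components are identified with their vertex sets. Two vertex sets are \emph{remote} if they are disjoint and no edge joins them; note that $\alpha$ is additive over pairwise remote sets.

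The length of a path is its number of edges, and a \emph{geodesic} is a shortest path between its endpoints. For vertices $u,v$ of a path $P$, we write $P[u,v]$ for the subpath between them, $P(u,v]$ for its set of vertices other than $u$, and $P(u,v)$ for its set of internal vertices. A \emph{pentagon} is a cycle of length five, possibly with chords. For $R \subseteq E(G)$, a cycle or closed walk is \emph{$R$-odd} if it uses edges of $R$ an odd number of times. Every $R$-odd closed walk contains an $R$-odd cycle. A shortest $R$-odd cycle is induced, since a chord would split it into two shorter cycles, one of them $R$-odd.

\bigskip

The method of~\cite{CNP} starts from a \emph{witness}, a set of edges which is not a cut but meets every Hamilton cycle evenly. To work over the integers, we use weights instead. A \emph{weighting} of $G$ is a map $w : E(G) \to \mathbb{R}/\mathbb{Z}$, extended additively to subgraphs and to $\mathbb{Z}^{E(G)}$. It is \emph{flat} if all Hamilton cycles have the same weight. It is \emph{separable} if there is a map $f : V(G) \to \mathbb{R}/\mathbb{Z}$ such that $w(uv) = f(u) + f(v)$ for every edge $uv$. (For real weights, the relation between these notions was studied by Kabadi and Punnen~\cite{KP}.)

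\begin{lemma} \label{lem::duality}
Let $G = (V,E)$ be a Hamiltonian graph of order $n$ which contains a triangle, and suppose that every flat weighting of $G$ is separable. Then the conclusions of Theorem~\ref{th::lattice} hold for $G$, and $\mathcal{C}_n(G) = \mathcal{C}(G)$ if $n$ is odd.
\end{lemma}

\begin{proof}
Let $\Lambda \subseteq \mathbb{Z}^E$ be the group generated by the Hamilton cycles. Suppose that $z \in \mathbb{Z}^E \setminus \Lambda$ has all degrees equal to $2m$. Since $\mathbb{Z}^E/\Lambda$ is a direct sum of cyclic groups, some homomorphism $w : \mathbb{Z}^E \to \mathbb{R}/\mathbb{Z}$ vanishes on $\Lambda$ but not at $z$. This weighting is flat, and hence given by a map $f$ as above. For any Hamilton cycle $C$ we then have $w(z) = 2m \sum_v f(v) = m \cdot w(C) = 0$, a contradiction. This proves the description of $\Lambda$.

As $G$ is connected and contains a triangle, any two (possibly equal) vertices $u,v$ are joined by a walk of odd length. Giving its edges alternating signs produces a vector of $\mathbb{Z}^E$ with degree sequence $\mathbf{1}_u + \mathbf{1}_v$. Hence every vector of $\mathbb{Z}^V$ with even sum is a degree sequence.

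Now let $Z \in \mathcal{C}(G)$, and assume that $n$ is odd or $|Z|$ is even. Choose $m \in \{0,1\}$ such that $mn - |Z|$ is even. There is then $y \in \mathbb{Z}^E$ with $\deg_y(v) = m - \deg_Z(v)/2$ for all $v$. All degrees of $\mathbf{1}_Z + 2y$ equal $2m$, so this vector lies in $\Lambda$. Reducing modulo $2$ gives $Z \in \mathcal{C}_n(G)$.
\end{proof}

A parity switcher, as defined in~\cite{CNP}, is an even cycle together with disjoint paths pairing up all but two of its vertices. It can be traversed in two ways, and a common completion of the two traversals gives Hamilton cycles which differ exactly on that even cycle. When some vertices have few neighbours to spare, the switcher must be placed so that it takes very few neighbours from each of them. A similar precaution is taken in~\cite{HKrandom}.

In our setting every vertex may have only a constant number of neighbours to spare, while the even cycle, and hence the number of connecting paths, may be of order $\alpha(G)$. We therefore build switchers only on a triangle together with a second triangle or a pentagon. They show that inserting a vertex into a cycle, in the manner of Chv\'atal and Erd\H{o}s, changes the weight by an amount which depends only on that vertex. A long cycle can then be handled without connecting paths, by removing its vertices from a Hamilton cycle and reinserting them one at a time. The following lemma makes this recipe precise.

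\begin{lemma} \label{lem::recipe}
Let $G$ be a graph with the following properties.
\begin{enumerate}
\item [\emph{(P1)}] $\delta(G) \geq \alpha(G) + 5$.

\item [\emph{(P2)}] If $(h,x,y)$ and $(h,a,b)$ are triangles which share only $h$, then $G - h$ has a Hamilton cycle containing $xy$ and $ab$.

\item [\emph{(P3)}] If $(h,x,x',y',y)$ is a pentagon, then the vertices of $G - h$ can be partitioned into an $x'$--$y$ path and a $y'$--$x$ path, one of which has an edge with both endpoints in $N_G(h)$.

\item [\emph{(P4)}] If $R \subseteq E(G)$, $Q$ is a shortest $R$-odd cycle, and $e \in E(Q)$, then the path $Q - e$ is contained in a Hamilton cycle of $G$.
\end{enumerate}
Then $G$ is Hamiltonian, contains a triangle, and all its flat weightings are separable.
\end{lemma}

\begin{proof}
Let $\alpha = \alpha(G)$. By (P1), every vertex lies in a triangle avoiding any four prescribed other vertices. Together with (P2), this shows that $G$ is Hamiltonian, and in particular $2$-connected. Let $w$ be a flat weighting. If $D$ is an odd cycle whose edges, listed from a vertex $h$ back to $h$, are $e_1, \ldots, e_{\ell}$, then its \emph{gain} at $h$ is
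$$
g(h,D) = w(e_1) - w(e_2) + w(e_3) - \ldots + w(e_{\ell}).
$$
We proceed in five steps.

\medskip
\noindent (S1) \emph{All triangles and pentagons through $h$ have the same gain $t(h)$ at $h$.}

Given two triangles which share only $h$, take a cycle $C$ as in (P2). Inserting $h$ into $xy$ or into $ab$ gives a Hamilton cycle of $G$ whose weight is $w(C)$ plus the gain of the corresponding triangle. By flatness the two gains are equal. For any two triangles through $h$ there is a third which meets each of them only in $h$. Hence all triangles through $h$ have the same gain $t(h)$.

Let $D = (h,x,x',y',y)$ be a pentagon. The paths from (P3), together with $xx'$ and $yy'$, form a Hamilton cycle $C$ of $G - h$. Inserting $h$ between two of its neighbours which are consecutive on $C$ gives a Hamilton cycle of weight $w(C) + t(h)$. The same two paths, together with $xh$, $hy$ and $x'y'$, form a Hamilton cycle of weight $w(C) + g(h,D)$. Thus $g(h,D) = t(h)$.

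\medskip
\noindent (S2) \emph{We may assume that $t(h) = 0$ for every $h$.}

Choose $f : V(G) \to \mathbb{R}/\mathbb{Z}$ with $2f = t$, and subtract $f(u) + f(v)$ from the weight of each edge $uv$. This affects neither flatness nor separability, and it subtracts $2f(h)$ from every gain at $h$. From now on $w$ denotes the new weighting, and $\omega$ denotes the common weight of the Hamilton cycles.

\medskip
\noindent (S3) \emph{If $C$ is a cycle and every vertex outside $C$ has at least $\alpha$ neighbours on $C$, then $w(C) = \omega$.}

By induction on the number of vertices outside $C$, it suffices to find, for $h \notin V(C)$, a cycle of weight $w(C)$ with vertex set $V(C) \cup \{h\}$. Orient $C$ and write $x^+$ for the successor of $x$. The set $\{h\} \cup \{x^+ : x \in N_G(h) \cap V(C)\}$ has more than $\alpha$ elements, so it spans an edge. If $h$ is adjacent to both $x$ and $x^+$ for some $x$, insert $h$ between them. The weight changes by the gain of a triangle, which is $0$. Otherwise, $x^+ y^+ \in E(G)$ for two neighbours $x,y$ of $h$, and $(h,x,x^+,y^+,y)$ is a pentagon. Replacing $xx^+$ and $yy^+$ by $xh$, $hy$ and $x^+y^+$ gives a cycle. The weight changes by the gain of this pentagon, which is again $0$.

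\medskip
\noindent (S4) \emph{If $R \subseteq E(G)$ and $Q$ is a shortest $R$-odd cycle, then $w(Q) = 2w(e)$ for every $e \in E(Q)$.}

By (P4), some Hamilton cycle contains $Q - e$. Since $Q$ is induced and $\delta(G) > 2$, we have $V(Q) \neq V(G)$. Replacing $Q - e$ by $e$ in this Hamilton cycle therefore gives a cycle $C$. Every vertex outside $C$ lies on $Q$, and so has at least $\delta(G) - 2 \geq \alpha$ neighbours on $C$. By (S3) we have $w(C) = \omega$, that is, $w(Q - e) = w(e)$.

\medskip
\noindent (S5) \emph{The weighting $w$ is separable.}

We first show that $2w(e) = 0$ for every edge $e$. If $e$ lies in a triangle, this follows by adding the gains of that triangle at the two endpoints of $e$. Suppose that $2w(uv) \neq 0$ for some edge $uv$, and let $R$ be the set of edges $e$ at $u$ with $2w(e) = 0$. As $u$ lies in a triangle, $R \neq \varnothing$. As $G - u$ is connected, some cycle contains both $uv$ and an edge of $R$, and this cycle is $R$-odd. A shortest $R$-odd cycle $Q$ passes through $u$ along one edge $e \in R$ and one edge $e' \notin R$. Now (S4) gives $0 = 2w(e) = w(Q) = 2w(e') \neq 0$, a contradiction.

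Thus $w$ takes values in $\{0, 1/2\}$. Let $R' = \{e : w(e) = 1/2\}$. A shortest $R'$-odd cycle would have weight $1/2$, whereas (S4) gives it weight $0$. Hence there is no $R'$-odd cycle, and so $R'$ is the set of edges between some $A \subseteq V(G)$ and its complement. The map which is $1/2$ on $A$ and $0$ elsewhere shows that $w$ is separable.
\end{proof}

By Lemmas~\ref{lem::duality} and~\ref{lem::recipe}, all three theorems will follow once we verify (P1)--(P4) under each of our two hypotheses.

\section{Highly connected graphs} \label{sec::CE}

In this section we prove Theorem~\ref{th::CE} and the corresponding case of Theorem~\ref{th::lattice}. H\"aggkvist and Thomassen~\cite{HT} showed that $k$ independent edges lie on a Hamilton cycle whenever $\kappa(G) \geq \alpha(G) + k$. For (P3) and (P4) we must prescribe paths of unbounded length at a bounded cost. This is possible for paths of the following kind.

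\begin{definition} \label{def::thin}
An induced path or induced cycle $L$ of a graph $G$ is \emph{thin} in $G$ if every connected set $H \subseteq V(G) \setminus V(L)$ has at most $2\alpha(H) + 2$ neighbours on $L$.
\end{definition}

Our first lemma provides the two examples we need.

\begin{lemma} \label{lem::thin}
In any graph $G$, every geodesic is thin, and so is every shortest $R$-odd cycle, for any $R \subseteq E(G)$.
\end{lemma}

\begin{proof}
Let $H$ be a connected set disjoint from the path or cycle in question, and let $r = \alpha(H)$. Any two vertices of $H$ are joined by an induced path of $G[H]$, which has at most $2r$ vertices. Hence any two neighbours of $H$ are at distance at most $2r+1$, and so a geodesic contains at most $2r+2$ of them.

Let $Q$ be a shortest $R$-odd cycle, of length $\ell$. If $G[H]$ contains an $R$-odd cycle, then it contains an induced one. In this case $\ell \leq 2r+1$ and we are done. Assume then that $G[H]$ has no $R$-odd closed walk. Let $q_1, \ldots, q_m$ be the neighbours of $H$ on $Q$ in cyclic order, where we may assume that $m \geq 2$, and let $h_i \in H$ be adjacent to $q_i$. With indices taken modulo $m$, let $Q_i$ be the cycle formed by the arc of $Q$ from $q_i$ to $q_{i+1}$, the edges $q_i h_i$ and $q_{i+1} h_{i+1}$, and a shortest $h_i$--$h_{i+1}$ path in $G[H]$. Together, $Q_1, \ldots, Q_m$ consist of $Q$, a closed walk in $G[H]$, and two copies of each edge $q_i h_i$. Hence some $Q_i$ is $R$-odd. Its length is at most $(\ell - m + 1) + (2r+1)$, so the minimality of $\ell$ yields $m \leq 2r+2$.
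\end{proof}

A thin path or cycle may have more than $\kappa(G)$ vertices. Nevertheless, deleting it leaves a well-connected graph.

\begin{lemma} \label{lem::3con}
If $\kappa(G) \geq \alpha(G) + 5$ and $L$ is thin in $G$, then $G - V(L)$ is $3$-connected.
\end{lemma}

\begin{proof}
A vertex of $L$ has at least $\delta(G) - 2 \geq 4$ neighbours outside $L$, so $G - V(L)$ has at least four vertices. Suppose that deleting at most two further vertices disconnects it. One of the resulting components $H$ has $\alpha(H) \leq \alpha(G)/2$. Then $N_G(H)$ separates $G$ and has size at most $2 + (2\alpha(H) + 2) \leq \alpha(G) + 4$, a contradiction.
\end{proof}

The Chv\'atal--Erd\H{o}s argument finds one independent vertex after each neighbour of an uncovered component $H$. The next lemma finds $\alpha(H)$ of them, which will compensate for the neighbours that $H$ loses to a thin path. Its proof adapts Veldman's argument for $D_{\lambda}$-cycles~\cite{Veldman}, with components measured by their independence number rather than their order; see Kouider~\cite{Kouider} for a related argument.

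\begin{lemma} \label{lem::component}
Let $x,y$ be distinct vertices of a graph $G$, and let $F$ be a set of at most one edge. Suppose that some $x$--$y$ path contains $F$, but no Hamilton $x$--$y$ path does. Then there are an $x$--$y$ path $P$ containing $F$ and a component $H$ of $G - V(P)$ such that
\begin{enumerate}
\item [$(a)$] no edge of $E(P) \setminus F$ has both endpoints in $N_G(H)$;

\item [$(b)$] $(|N_G(H)| - 1) \cdot \alpha(H) \leq \alpha(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an $x$--$y$ path \emph{admissible} if it contains $F$. Let $r \geq 1$ be the least integer for which there is an admissible path $P$ such that every component of $G - V(P)$ has independence number at most $r$. Call a set $S$ \emph{heavy} if $\alpha(S) \geq r$. Among all such paths $P$, choose one which minimises the total number of vertices in heavy components of $G - V(P)$. Let $U = V(G) \setminus V(P)$. By the choice of $r$, some component $H$ of $G[U]$ has $\alpha(H) = r$.

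For $Y \subseteq V(P)$, let $Y^*$ be the union of $Y$ and all components of $G[U]$ which have a neighbour in $Y$. We claim the following.
\begin{enumerate}
\item [$(\star)$] If $P'$ is an admissible path which meets $H$, and $Y = V(P) \setminus V(P')$, then $G[Y^*]$ has a heavy component.
\end{enumerate}
Indeed, every component of $G - V(P')$ lies in a component of $G[U \cup Y]$, and the latter is a component of $G[Y^*]$ or of $G[U]$. If $(\star)$ failed, then all components of $G - V(P')$ would have independence number at most $r$, and the heavy ones would lie in heavy components of $G[U]$. Since $P'$ meets $H$, this would contradict the choice of $P$.

Let $u_1, \ldots, u_m$ be the neighbours of $H$, in their order along $P$ from $x$ to $y$. Let $I$ be the set of indices $1 \leq i < m$ for which $P[u_i, u_{i+1}]$ contains no edge of $F$, so that $|I| \geq m-2$. For $i \in I$, we obtain an admissible path by replacing $P[u_i, u_{i+1}]$ with a path through $H$. By $(\star)$, the set $P(u_i, u_{i+1})^*$ is heavy. In particular $P(u_i, u_{i+1}) \neq \varnothing$, which proves $(a)$.

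For $i \in I$, let $z_i$ be the first vertex of $P(u_i, u_{i+1})$ for which $P(u_i, z_i]^*$ is heavy, and let $Y_i = P(u_i, z_i]$. Since $Y_i$ contains no neighbour of $H$, the sets $Y_i^*$ and $H$ are remote. It remains to show that $Y_i^*$ and $Y_j^*$ are remote for all $i < j$ in $I$. We will then have at least $m-1$ pairwise remote heavy sets, including $H$, which gives $(b)$.

Call two vertices of $P$ \emph{linked} if they are adjacent in $G$ or are both neighbours of one component of $G[U]$. For disjoint $A, B \subseteq V(P)$, the sets $A^*$ and $B^*$ are remote exactly when no vertex of $A$ is linked to a vertex of $B$. Suppose that $p \in Y_i$ and $q \in Y_j$ are linked, and choose such a pair with $p$ as early on $P$ as possible. Let $A = P(u_i, p)$ and $B = P(u_j, q)$. By the choice of $p$, the sets $A^*$ and $B^*$ are remote. By the choice of $z_i$ and $z_j$, neither of them is heavy. Hence $G[(A \cup B)^*]$ has no heavy component.

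Now follow $P$ from $x$ to $u_i$, pass through $H$ to $u_j$, follow $P$ backwards to $p$, pass to $q$, and follow $P$ to $y$. The passage from $p$ to $q$ uses either an edge or a component of $G[U]$, which is not $H$ since $p \notin N_G(H)$. We thus obtain a path $P'$ which meets $H$. It retains every edge of $P$ outside $P[u_i,p]$ and $P[u_j,q]$, so it is admissible. Since $V(P) \setminus V(P') = A \cup B$, this contradicts $(\star)$.
\end{proof}

We deduce the statement that will complete our switchers to Hamilton cycles.

\begin{lemma} \label{lem::completion}
Let $G$ be a graph with $\kappa(G) \geq \alpha(G) + 7$, and let $X \subseteq V(G)$ be such that $G - X$ is $3$-connected. Let $x,y$ be distinct vertices of $G - X$, and let $F$ be a set of at most one edge of $G - (X \cup \{x,y\})$. Suppose that every connected set $H$ which avoids $X \cup \{x,y\} \cup V(F)$ has at most $2\alpha(H) + 3$ neighbours in $X$. Then $G - X$ has a Hamilton $x$--$y$ path containing $F$.
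\end{lemma}

\begin{proof}
Let $G' = G - X$. Some $x$--$y$ path of $G'$ contains $F$. This is clear if $F = \varnothing$, and if $F = \{ab\}$, then it follows from Menger's theorem, applied to $\{x,y\}$ and $\{a,b\}$. Suppose that no such path is spanning, and let $P$ and $H$ be given by Lemma~\ref{lem::component} for $G'$. Put $m = |N_{G'}(H)|$ and $r = \alpha(H)$.

The first edge of $P$ is not in $F$, so by $(a)$ some vertex of $P$ is not a neighbour of $H$. Hence $N_{G'}(H)$ separates $G'$ and $N_G(H)$ separates $G$. It follows that $m \geq 3$ and $m + 2r + 3 \geq \alpha(G) + 7$. Therefore
$$
(m-1) r \geq 2r + m - 3 \geq \alpha(G) + 1 > \alpha(G'),
$$
contrary to $(b)$.
\end{proof}

These lemmas now yield our main result.

\begin{proof} [Proof of Theorem~\ref{th::CE}, and of Theorem~\ref{th::lattice} when $\kappa(G) \geq \alpha(G) + 10$]
Let $\alpha = \alpha(G)$ and assume that $\kappa(G) \geq \alpha + 10$. We verify the four properties of Lemma~\ref{lem::recipe}. Property (P1) holds since $\delta(G) \geq \kappa(G)$. For (P2), apply Lemma~\ref{lem::completion} with $X = \{h\}$ and $F = \{ab\}$, and close the resulting path with the edge $xy$.

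Next we prove (P3). Let $(h,x,x',y',y)$ be a pentagon. We will take one of the two required paths to be a geodesic. This geodesic must leave enough neighbours for the vertices prescribed on the other path, so we prepare two candidates. Since $h$ has at least $\alpha + 10$ neighbours, the set $N_G(h) \setminus \{x,x',y',y\}$ spans two disjoint edges $a_1 b_1$ and $a_2 b_2$. Let
$$
T_1 = \{x, y', a_1, b_1\}, \qquad T_2 = \{x', y, a_2, b_2\}, \qquad G_i = G - (T_i \cup \{h\}) \quad (i = 1,2).
$$
Then $T_1 \cap T_2 = \varnothing$ and $\kappa(G_i) \geq \alpha + 5 \geq \alpha(G_i) + 5$. Let $L_1$ be a shortest $x'$--$y$ path in $G_1$, let $L_2$ be a shortest $y'$--$x$ path in $G_2$, and let $X_i = V(L_i) \cup \{h\}$. By Lemma~\ref{lem::thin}, $L_i$ is thin in $G_i$.

We claim that $G - X_1$ or $G - X_2$ is $3$-connected. If $|V(L_1)| \leq \alpha + 6$, then $|X_1| \leq \kappa(G) - 3$, and so $G - X_1$ is $3$-connected. Assume then that $|V(L_1)| \geq \alpha + 7$. The graph $G - (X_2 \cup T_2) = G_2 - V(L_2)$ is $3$-connected by Lemma~\ref{lem::3con}. Adding a vertex with at least three neighbours preserves $3$-connectivity, so it suffices to show that every $v \in T_2$ has at least three neighbours outside $X_2 \cup T_2$.

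Fix $v \in T_2$ and note that $v \in V(G_1)$. Let
$$
M = (N_G(v) \cap V(L_2)) \setminus T_1, \qquad Z = \{u \in V(L_1) : \mathrm{dist}_{G_1}(u,v) \geq 3\}.
$$
Any two vertices of $V(L_1) \setminus Z$ are at distance at most $4$ in $G_1$. As $L_1$ is a geodesic of $G_1$, there are at most five such vertices, and so $|Z| \geq \alpha + 2$. Since $M \subseteq N_{G_1}(v)$, the sets $M$ and $Z$ are remote. Each of them lies on an induced path, and hence $|M|/2 + |Z|/2 \leq \alpha$. Thus $|M| \leq \alpha - 2$. Every neighbour of $v$ in $X_2 \cup T_2$ belongs to $M \cup T_1 \cup (T_2 \setminus \{v\}) \cup \{h\}$, a set of size at most $\alpha + 6$. At least four neighbours of $v$ remain, and the claim follows.

Fix $i$ such that $G - X_i$ is $3$-connected. A connected set $H$ which avoids $X_i \cup T_i$ lies in $G_i - V(L_i)$. It therefore has at most $2\alpha(H) + 2$ neighbours on $L_i$, and at most $2\alpha(H) + 3$ in $X_i$. By Lemma~\ref{lem::completion}, the graph $G - X_i$ has a Hamilton path which contains $a_i b_i$ and joins the other two vertices of $T_i$. This path and $L_i$ are as required in (P3).

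Finally we prove (P4). Let $Q$ be a shortest $R$-odd cycle, let $e = xy \in E(Q)$, and let $X = V(Q) \setminus \{x,y\}$. By Lemmas~\ref{lem::thin} and~\ref{lem::3con}, the cycle $Q$ is thin and $G - V(Q)$ is $3$-connected. Each of $x$ and $y$ has at least $\delta(G) - 2 \geq 3$ neighbours outside $Q$, so $G - X$ is $3$-connected as well. Lemma~\ref{lem::completion}, with $F = \varnothing$, gives a Hamilton $x$--$y$ path of $G - X$. Together with $Q - e$ it forms a Hamilton cycle of $G$.

Lemmas~\ref{lem::recipe} and~\ref{lem::duality} complete the proof.
\end{proof}

\section{Graphs without large bipartite holes} \label{sec::MY}

In this section we prove Theorem~\ref{th::MY} and the remaining case of Theorem~\ref{th::lattice}. Here distances are bounded, so only a few edges have to be prescribed. For this we repeat the rotation argument of McDiarmid and Yolov~\cite{MY}, taking care not to delete a prescribed edge.

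\begin{lemma} \label{lem::forest}
Let $f \geq 1$ and let $G$ be a graph with $\delta(G) \geq \tilde{\alpha}(G) + f$. If $F \subseteq E(G)$ is the edge set of a union of vertex-disjoint paths and $|F| \leq f$, then some Hamilton cycle of $G$ contains $F$.
\end{lemma}

\begin{proof}
Let $k = \tilde{\alpha}(G)$, and let $s + t = k+1$ be as in its definition. Adding edges preserves the hypothesis, and the conclusion holds for complete graphs. We may therefore assume that $G$ is an edge-maximal counterexample. Then $G$ has a Hamilton path $(v_1, \ldots, v_n)$ which contains $F$ and satisfies $v_1 v_n \notin E(G)$. Let $e_i = v_i v_{i+1}$, and let $J = \{1 \leq i < n : e_i \notin F\}$.

At least $\delta(G) - f \geq k \geq s$ indices $i \in J$ satisfy $v_1 v_{i+1} \in E(G)$. Let $A$ consist of the $s$ smallest ones, and let $m = \max A + 1$. Similarly, the set $B = \{j \in J : v_j v_n \in E(G)\}$ has at least $k$ elements.

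Suppose first that at least $t$ elements of $B$ are at least $m$. Then there is an edge $v_i v_{j+1}$ with $i \in A$, $j \in B$ and $j \geq m$. The Hamilton cycle
$$
(v_1, \ldots, v_i, v_{j+1}, \ldots, v_n, v_j, v_{j-1}, \ldots, v_{i+1}, v_1)
$$
contains $F$, a contradiction.

Hence $B' = \{j \in B : j < m\}$ has at least $k - t + 1 = s$ elements. Assign to each neighbour $v_i$ of $v_1$ the edge $e_{i-1}$ if $i \leq m$, and the edge $e_i$ if $i > m$. These edges are distinct, so at least $k$ of them are not in $F$, and exactly $s$ of those come from indices $i \leq m$. Thus $D = \{i \in J : i > m, \ v_1 v_i \in E(G)\}$ has at least $t - 1$ elements. It follows that some edge joins the disjoint sets $\{v_{j+1} : j \in B'\}$ and $\{v_1\} \cup \{v_{i+1} : i \in D\}$. If this edge is $v_{j+1} v_1$, take the cycle
$$
(v_1, \ldots, v_j, v_n, v_{n-1}, \ldots, v_{j+1}, v_1).
$$
If it is $v_{j+1} v_{i+1}$, take the cycle
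$$
(v_1, \ldots, v_j, v_n, v_{n-1}, \ldots, v_{i+1}, v_{j+1}, \ldots, v_i, v_1).
$$
In both cases we obtain a Hamilton cycle containing $F$, which is again a contradiction.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::MY}, and of Theorem~\ref{th::lattice} when $\delta(G) \geq \tilde{\alpha}(G) + 7$]
We verify the properties of Lemma~\ref{lem::recipe}, using Lemma~\ref{lem::forest} with $f = 7$. The definition of $\tilde{\alpha}$ gives $\alpha(G) \leq \tilde{\alpha}(G)$, so (P1) holds. For (P2), take a Hamilton cycle of $G$ containing $xy$, $ah$ and $hb$, and replace the last two edges by $ab$.

If $|S| \leq 5$, then $G - S$ has diameter at most $3$. Indeed, neighbourhoods in $G - S$ have more than $\tilde{\alpha}(G)$ vertices, so any two of them intersect or are joined by an edge.

For (P3), let $(h,x,x',y',y)$ be a pentagon, and let $ab$ be an edge spanned by $N_G(h) \setminus \{x,x',y',y\}$. Let $L$ be an $x'$--$y$ path of length at most $3$ in $G - \{h,x,y',a,b\}$. The edges of $L$, together with $xx'$, $yy'$, $ah$ and $hb$, form two disjoint paths with at most seven edges in total. They therefore lie on a Hamilton cycle. Replacing $ah$ and $hb$ by $ab$, and deleting $xx'$ and $yy'$, leaves the two required paths.

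For (P4), it suffices to show that a shortest $R$-odd cycle $Q$ has length at most $7$. Otherwise, two vertices split $Q$ into two arcs of length at least $4$. These vertices are joined by a path of length at most $3$, which forms with each arc a closed walk shorter than $Q$. One of the two walks is $R$-odd, contrary to the minimality of $Q$.

As before, Lemmas~\ref{lem::recipe} and~\ref{lem::duality} complete the proof.
\end{proof}

\end{document}
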